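\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{Superfluid transition in strongly interacting quasi-two-dimensional disordered dipolar Fermi gases beyond mean field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate beyond mean field how a weak short-range disorder shifts the Berezinskii--Kosterlitz--Thouless temperature of a two-component quasi-two-dimensional dipolar Fermi gas with strong attraction. Mean-field calculations suggested that this shift fades as the attraction grows. We find that once the atoms are bound into dimers the relative shift is negative and grows as $(8/\pi k_Fl)\ln(E_0/\varepsilon_F)$. Here $l$ is the mean free path, and the energy $E_0$ describes dimer-dimer scattering and depends on the binding energy, dipole moment and confinement. We also obtain in closed form the argument of the logarithm, so that the remaining error vanishes in the dilute limit. The correction due to the momentum dependence of the dipolar amplitude is reduced to a property of the clean gas. Finally, we show that at zero temperature no interaction can bring the disorder-induced normal fraction below $0.149/(k_Fl)$.
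\end{abstract}

\section{Introduction}

The response of a superfluid to a random potential depends on the interaction between the particles, and in ultracold Fermi gases both can be varied. For a weak short-range attraction the transition temperature is protected by the Anderson theorem \cite{Anderson,AG}. This holds to leading order in $1/(k_Fl)$, with $k_F$ the Fermi momentum and $l$ the mean free path. Matveenko \emph{et al.} \cite{Matveenko} argued that in two dimensions (2D) the momentum dependence of the dipolar amplitude removes this protection. Pinchenkova \emph{et al.} \cite{Pinchenkova} extended the analysis to the quasi-2D geometry and to the Berezinskii--Kosterlitz--Thouless (BKT) transition, for couplings up to order unity. They solved numerically the mean-field equations with disorder-averaged Green functions. The transition temperature $T_{BKT}$ was found to rise at weak coupling and to return almost to its clean value $T^0_{BKT}$ at strong coupling.

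That approach keeps the gap uniform and uses a mean-field superfluid density. Neither approximation is adequate when the atoms bind into dimers. The inhomogeneous response of the pairs has since been studied at zero temperature and with Gaussian pair fluctuations near the critical temperature \cite{Iskin}, following earlier work \cite{Orso,Palestini,Khan}. These studies find that disorder is harmful on the molecular side, but they do not describe a BKT transition. For elementary bosons, the depletion of the superfluid density is known within Bogoliubov theory \cite{HM,GPS,Muller}, and the BKT transition in a speckle potential has been simulated \cite{Carleo}. Closest to our work is the estimate of Bertoli \emph{et al.} \cite{Bertoli}, who inserted the Bogoliubov superfluid density into the Nelson--Kosterlitz relation \cite{NK}. As they note, this procedure does not give the exact transition point. It also leaves open the energy at which the logarithmically running 2D coupling should be taken.

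In this paper we calculate the term of $T_{BKT}$ linear in the disorder variance on the molecular side, with critical fluctuations fully included. We show that the leading term of the estimate of Ref.~\cite{Bertoli} is asymptotically exact, and we obtain the next order, which can change the slope by a factor of two. The result, Eq.~(\ref{main}), shows that the small shift found in Ref.~\cite{Pinchenkova} is not the strong-coupling limit: the effect grows again with the binding energy. We rely on the known representation of disorder as a static attraction \cite{LV,Zobay}, on the dimensional reduction developed for the clean 3D Bose gas \cite{Baym,AMT}, and on two published Monte Carlo constants \cite{PRS}.

Sec.~\ref{sec2} contains two relations valid at any interaction strength. Sec.~\ref{sec3} describes the scattering of dimers, and in Sec.~\ref{sec4} we calculate the transition temperature. Estimates and limitations are collected in Sec.~\ref{sec5}.

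\section{Weak disorder at arbitrary interaction strength. General relations}\label{sec2}

We consider $N$ fermions of mass $m$, equally divided between two components, with the Hamiltonian ($\hbar=k_B=1$)
\begin{equation}\label{H}
\hat H=\sum_i\left[\frac{\hat p_i^2}{2m}+\frac{m\omega_0^2z_i^2}{2}+U(\mathbf r_i)\right]+\sum_{i<j}V_{ij}.
\end{equation}
The potential $V_{ij}$ contains a short-range intercomponent attraction and the interaction of dipoles $d_0$ perpendicular to the plane. The in-plane motion takes place on a torus of area $A$. We write $n=N/A$, $k_F^2=2\pi n$, $\varepsilon_F=k_F^2/2m$, $r_*=md_0^2$, $l_0=(m\omega_0)^{-1/2}$, and $\int_q=\int d^2q/(2\pi)^2$. The disorder is Gaussian, with zero mean and $\overline{U(\mathbf r)U(\mathbf r')}=\gamma\delta(\mathbf r-\mathbf r')$. The Born scattering rate is $m\gamma$, so that
\begin{equation}\label{kl}
k_Fl=\frac{2\pi n}{m^2\gamma}.
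\end{equation}
All results below refer to first order in $\gamma$.

Let $F(\mathbf v)$ be the free energy at fixed $N$, with the boundary conditions twisted so as to impose a superflow velocity $\mathbf v$. The superfluid density is $n_s=(mA)^{-1}\partial^2F/\partial v^2$ at $v=0$. In the clean gas the mean density equals $n$ at every point and for every twist. Expanding the partition function $Z$ to second order in $U$ we thus have, with $\beta=1/T$,
\begin{align}
-T\,\overline{\ln Z}&=F_0-\frac{\gamma A}{2}\int_0^\beta d\tau\left[\langle\hat n(0,\tau)\hat n(0,0)\rangle_{\mathbf v}-n^2\right],\label{quenched}\\
-T\ln\overline Z&=F_0-\frac{\gamma A}{2}\int_0^\beta d\tau\,\langle\hat n(0,\tau)\hat n(0,0)\rangle_{\mathbf v},\label{annealed}
\end{align}
where the averages refer to the clean gas. A small correlation length of $U$ is implied.

The difference of these expressions, $\gamma n^2A/2T$, does not depend on the twist. Hence quenched and annealed disorder give the same $n_s$ at first order in $\gamma$, for every $T$, $N$ and $A$. The transition point is determined by the dependence of $n_s$ on the system size \cite{NK}. Short-range disorder is irrelevant at the BKT fixed point \cite{Harris,Konig}, so it changes the parameters of this dependence regularly and leaves its form intact. Therefore the two kinds of disorder give the same slope $dT_{BKT}/d\gamma$ at fixed density. A similar agreement is familiar for random magnets \cite{Thorpe}.

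To find the slope we may thus average $Z$ itself. This restores translational invariance and adds to the action of the clean gas the term
\begin{equation}\label{Sdis}
S_{dis}=-\frac{\gamma}{2}\int d^2r\left[\int_0^\beta d\tau\,n(\mathbf r,\tau)\right]^2 ,
\end{equation}
which is an attraction acting only at zero frequency transfer.

We now ask whether a strong interaction can make the gas insensitive to the disorder. Let $T=0$, and let the clean ground state be uniform and isotropic, with the dynamic structure factor $S(q,\omega)$ per particle. The twist adds $\mathbf v\cdot\hat{\mathbf P}+Nmv^2/2$ to the Hamiltonian, $\hat{\mathbf P}$ being the total momentum. Second-order perturbation theory gives
\begin{equation}
\frac{\overline{E(\mathbf v)}}{N}=\mathrm{const}+\frac{mv^2}{2}-\gamma\int_q\int_0^\infty d\omega\,\frac{S(q,\omega)}{\omega+\mathbf q\cdot\mathbf v}.
\end{equation}
The term of order $v^2$ yields the known expression for the normal fraction \cite{GPS,Koshida},
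\begin{equation}\label{nn}
1-\frac{n_s}{n}=\frac{\gamma}{m}\int_q q^2\,m_{-3}(q),\qquad m_p(q)=\int_0^\infty d\omega\,\omega^pS(q,\omega).
\end{equation}
The moment $m_0$ is the static structure factor $S(q)$, and $m_1=q^2/2m$ for any interaction and confinement. The H\"older inequality $m_0^4\le m_{-3}m_1^3$ then gives
\begin{equation}\label{nnS}
1-\frac{n_s}{n}\ge 8m^2\gamma\int_q\frac{S^4(q)}{q^4}.
\end{equation}

The structure factor cannot be small at all $q\lesssim k_F$. To see this we use a positivity argument of the type employed for sphere packings \cite{CE}. For any function $\varphi(\mathbf r)\ge0$ one has $\langle\sum_{i\ne j}\varphi(\mathbf r_i-\mathbf r_j)\rangle\ge0$. In terms of the Fourier transform $\varphi_q$ this reads
\begin{equation}
\int_q\varphi_qS(q)\ge\varphi(\mathbf r=0)-n\varphi_{q=0}.
\end{equation}
We take $\varphi_q=\exp(-q^2/20\pi n)$, for which the right-hand side equals $4n$. Applying the H\"older inequality again,
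\begin{equation}
(4n)^4\le\int_q\frac{S^4}{q^4}\left[\int_q(q\varphi_q)^{4/3}\right]^3
=\frac{\Gamma^3(5/3)\,(15\pi n)^5}{(4\pi)^3}\int_q\frac{S^4}{q^4}.
\end{equation}
Together with Eqs.~(\ref{kl}) and (\ref{nnS}) this gives
\begin{equation}\label{bound}
1-\frac{n_s}{n}\ge\frac{2^{18}}{15^5\,\pi\,\Gamma^3(5/3)}\,\frac{1}{k_Fl}>\frac{0.149}{k_Fl}.
\end{equation}
The bound involves neither the binding energy, nor $r_*$, nor $l_0$. The disorder-induced depletion therefore cannot vanish at any coupling.

\section{Scattering of dimers in quasi-2D dipolar Fermi gases}\label{sec3}

When the binding energy $E_b$ greatly exceeds $\varepsilon_F$, the gas consists of bosonic dimers with mass $M=2m$, density $n_B=n/2$, dipole moment $2d_0$ and dipolar length $r_B=8r_*$. A dimer moves in the potential $2U$, whose variance is $\gamma_B=4\gamma$. At low collision energy $E$ and momentum transfer $q\ll1/l_0$, the dimer-dimer amplitude is the sum of a local and a nonlocal part:
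\begin{equation}\label{amp}
f=\frac{4\pi/M}{\ln(-E_0/E)}-\frac{2\pi r_B}{M}\,q .
\end{equation}
The energy $E_0$ includes the local contribution of the dipolar interaction. It is known in three cases, where $C$ is the Euler constant:
\begin{equation}\label{E0}
E_0=\begin{cases}
1.6\,E_b, & \text{(i)}\\[2pt]
e^{-6C}/(32\,m r_*^2), & \text{(ii)}\\[2pt]
(0.91\,\omega_0/\pi)\exp(\sqrt\pi\,l_0/a_M). & \text{(iii)}
\end{cases}
\end{equation}

Case (i) refers to 2D dimers, $E_b\ll\omega_0$, that are much larger than $r_B$ \cite{PBS}. In case (ii) both the dimer size and $l_0$ are much smaller than $r_B$, and the scattering is due to the dipolar repulsion. The zero-energy wavefunction is then $K_0(2\sqrt{r_B/r})$, which behaves as $\ln(r/a_B)$ at large $r$, with $a_B=e^{2C}r_B$. The quoted value follows from $E_0=4e^{-2C}/Ma_B^2$. Case (iii) refers to 3D dimers, much smaller than $l_0$, with $r_B\ll l_0$ \cite{PS}. Here $a_M$ is their 3D scattering length. For weak dipoles $a_M\approx0.6a$, where $a$ is the atom-atom scattering length \cite{PSS}.

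We describe the dimers by a field $\psi$ with kinetic energies $E_k=k^2/2M$ below a cutoff $E_\Lambda$. The cutoff lies well above $T$ and well below $E_b$, $\omega_0$ and $1/Mr_B^2$. Leaving the nonlocal part of (\ref{amp}) to the end of Sec.~\ref{sec4}, we obtain from Eq.~(\ref{Sdis}) the action
\begin{equation}\label{SB}
S=\int d^2r\left\{\int_0^\beta d\tau\left[\psi^*\Big(\partial_\tau-\frac{\nabla^2}{2M}-\mu\Big)\psi+\frac g2|\psi|^4\right]-\frac{\gamma_B}{2}\left[\int_0^\beta d\tau|\psi|^2\right]^2\right\}.
\end{equation}
The ladder sum $f^{-1}=g^{-1}+\int_k(2E_k-E)^{-1}$ reproduces the local amplitude if
\begin{equation}\label{bare}
\frac1g=\frac{M}{4\pi}\ln\frac{E_0}{2E_\Lambda}.
\end{equation}

Harmonics of the disorder above the cutoff, including those that excite a dimer internally, shift the dimer energy. This shift is absorbed in $\mu$. They also change $M$ and $E_0$ by relative amounts of order $M\gamma_B/E_\Lambda$. Up to logarithms, the resulting corrections are smaller by $T/E_\Lambda$ than the last terms that we retain.

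\section{BKT transition in the strongly interacting regime}\label{sec4}

We look for the critical density of dimers $n_c(T)$, expanding in $Mg\ll1$. We write $\psi=\phi(\mathbf r)+\psi'$, where $\psi'$ contains the Matsubara frequencies $\omega_j=2\pi jT$ with $j\ne0$. For the static field $\phi$ the last term of Eq.~(\ref{SB}) is a contact attraction of strength
\begin{equation}
h=\gamma_B/T .
\end{equation}
In counting orders we treat $h$ on the same footing as $g$, and we linearize in $h$ at the end.

Perturbation theory for $\psi'$ has no infrared divergences. With $G_{kj}=(E_k-i\omega_j)^{-1}$, we need the ideal-gas density of these modes and three sums:
\begin{align}
n_0'&=\int_k\left[\frac{1}{e^{E_k/T}-1}-\frac{T}{E_k}\right]=\frac{MT}{2\pi}\ln\frac{T}{E_\Lambda},\label{n0}\\
\Pi&=T\sum_{j\ne0}\int_kG_{kj}^2=-\frac{M}{4\pi},\label{Pi}\\
\Pi_a&=T\sum_{j\ne0}\int_k|G_{kj}|^2=\frac{M}{4\pi}\,\ell,\label{Pia}\\
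J&=T\sum_{j\ne0}\int_kG_{kj}^2\int_pG_{pj}=-\frac{M^2}{8\pi^2}\,\ell ,\label{J}
\end{align}
where $\ell=\ln(e^CE_\Lambda/2\pi T)$ and terms vanishing with $T/E_\Lambda$ are dropped.

Eq.~(\ref{Pi}) follows from $\int_kG_{kj}^2=(M/2\pi)[i/\omega_j-(E_\Lambda-i\omega_j)^{-1}]$. For the other two sums we use $\int_kG_{kj}=(M/2\pi)L(\omega_j)$, with $L(\omega)=\ln(1+iE_\Lambda/\omega)$, and $G^2=-i\partial_\omega G$. Apart from the prefactors shown, both sums then take the form $2\pi T\sum_{j\ge1}y(\omega_j)$, with
\begin{equation}
y=\frac{2}{\pi\omega}\arctan\frac{E_\Lambda}{\omega}\quad\text{for }\Pi_a,\qquad
y=-\frac1\pi\,\partial_\omega\,\mathrm{Im}\,L^2\quad\text{for }J .
\end{equation}
Both functions tend to $1/\omega$ for $\omega\ll E_\Lambda$. Splitting the sum at a frequency $T\ll\omega_*\ll E_\Lambda$ we get $C+\ln(\omega_*/2\pi T)+\int_{\omega_*}^\infty y\,d\omega$. The integral equals $\ln(E_\Lambda/\omega_*)$ in both cases. In the first this follows from $\arctan x+\arctan(1/x)=\pi/2$, and in the second from $L(\omega_*)\to\ln(E_\Lambda/\omega_*)+i\pi/2$. Each sum is thus equal to $\ell$.

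Integrating out $\psi'$ leaves a classical field with the energy
\begin{equation}\label{Hcl}
H_\phi=\int d^2r\left[\frac{|\nabla\phi|^2}{2M}+\kappa|\phi|^2+\frac u2|\phi|^4\right].
\end{equation}
The disorder vertex conserves the frequency of each line. Therefore $|\phi|^2$ couples to the density of $\psi'$ with the strength $2g-h$, whereas $\phi^2$ couples to pairs of $\psi'$ with the strength $g$. At one-loop order this gives
\begin{align}
\kappa&=-\mu+(2g-h)n_0',\label{kappa}\\
u&=g-h-g^2\Pi_a-(2g-h)^2\Pi .\label{u}
\end{align}
The first-order self-energy of $\psi'$ is $(2g-h)n_B-\gamma_B\int_pG_{pj}$. Inserting it into the propagator and denoting $n_\phi=\langle|\phi|^2\rangle$, we find the total density
\begin{equation}\label{dens}
n_B=n_\phi+n_0'+\Pi\,[\mu-(2g-h)n_B]+\gamma_BJ .
\end{equation}

These equations determine $n_c/MT$ through first order in $Mg$. Indeed, near the transition $|\phi|^2\sim MT$, $\kappa\sim MgT$ and $k^2\sim M^2gT$, up to logarithms. The first operators omitted from Eq.~(\ref{Hcl}) are $(g^3M/T)|\phi|^6$ and quartic terms with two gradients and coefficients of order $g^2/T$. Both are smaller than $u|\phi|^4$ by $(Mg)^2$. The mass renormalization and the two-loop correction to $u$ are of the same relative order, and the second-order self-energy changes Eq.~(\ref{dens}) by $(Mg)^2MT$. The two-loop correction to $\kappa$ is not needed, because $\mu$ enters Eq.~(\ref{dens}) only through a term that is already small.

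The critical point of the model (\ref{Hcl}) was determined by Prokof'ev, Ruebenacker and Svistunov \cite{PRS}. For the quantum gas at leading order they found $n_c=(MT/2\pi)\ln(\xi/Mu)$ and $\mu_c=(MuT/\pi)\ln(\xi_\mu/Mu)$, with $\xi=380\pm3$ and $\xi_\mu=13.2\pm0.4$. Removing the contribution (\ref{n0}) of the nonzero frequencies, we have for the classical field
\begin{equation}\label{crit}
n_\phi=\frac{MT}{2\pi}\ln\frac{\xi E_\Lambda}{MuT},\qquad
\kappa+2un_\phi=\frac{MuT}{\pi}\ln\frac{\xi}{\xi_\mu}.
\end{equation}
All vortex and critical fluctuations are contained in these two relations.

To leading order $2g-h=2u+h$, and by Eq.~(\ref{kappa}) the square bracket in Eq.~(\ref{dens}) equals $-(\kappa+2un_\phi)-hn_\phi$. Hence
\begin{equation}\label{nc}
n_c=\frac{MT}{2\pi}\ln\frac{\xi}{Mu}+\frac{M}{4\pi}\left[\frac{MuT}{\pi}\ln\frac{\xi}{\xi_\mu}+hn_\phi\right]+\gamma_BJ .
\end{equation}
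We now extract the part linear in $h$. In the derivative of $\ln u$ the terms with $\Pi$ cancel, and Eqs.~(\ref{bare}), (\ref{Pia}) and (\ref{u}) give
\begin{equation}\label{gt}
-\frac{\partial\ln u}{\partial h}=\frac{1-4g\Pi}{g(1-g\Pi_a-4g\Pi)}\simeq\frac1g+\Pi_a\equiv\frac{M}{\tilde g},\qquad
\tilde g=\frac{4\pi}{\ln(e^CE_0/4\pi T)} .
\end{equation}
In the remaining terms of Eq.~(\ref{nc}) it is sufficient to put $Mu=\tilde g$ and $\partial u/\partial h=-1$. The four contributions, in the order in which they appear there, are
\begin{equation}
\delta n_c=\frac{M^2\gamma_B}{8\pi^2}\left[\ln\frac{e^CE_0}{4\pi T}-2\ln\frac{\xi}{\xi_\mu}+\ln\frac{\xi E_\Lambda}{\tilde gT}-\ln\frac{e^CE_\Lambda}{2\pi T}\right].
\end{equation}
The cutoff drops out, as it must, and we obtain
\begin{equation}\label{dnc}
\delta n_c=\frac{M^2\gamma_B}{8\pi^2}\,\ln\frac{\xi_\mu^2E_0}{2\xi\,\tilde gT}.
\end{equation}

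At fixed density the temperature changes by $-\delta n_c/(dn_c^0/dT)$. The clean critical density is $n_c^0=MT\mathcal D/2\pi$, with $\mathcal D=\ln(\xi/\tilde g)+O(\tilde g)$, so that $T^0_{BKT}=\varepsilon_F/2\mathcal D$. Since $d\ln\tilde g/d\ln T=\tilde g/4\pi$, we have $T\,dn_c^0/dT=n_B(1-\tilde g/4\pi\mathcal D)$. Using also $M^2\gamma_B/(8\pi^2n_B)=8/(\pi k_Fl)$, we arrive at our main result:
\begin{equation}\label{main}
\frac{T_{BKT}}{T^0_{BKT}}=1-\frac{8}{\pi k_Fl}\left[\ln\left(\frac{\xi_\mu^2}{\xi}\,\frac{\mathcal D}{\tilde g}\,\frac{E_0}{\varepsilon_F}\right)+\frac1{\mathcal D}\right].
\end{equation}
Here $\xi_\mu^2/\xi=0.46\pm0.03$, and $\tilde g$ is taken at $T^0_{BKT}$. Up to logarithms, the terms omitted in the square bracket are of order $\tilde g$ and $T/\min(E_b,\omega_0)$. Higher orders in the disorder come in powers of $h/u$, so the linear law requires
\begin{equation}\label{w}
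w=\frac{M\gamma_B}{\tilde gT}=\frac{32\,\mathcal D}{\tilde g\,k_Fl}\ll1 .
\end{equation}

The leading term of Eq.~(\ref{dnc}) is $M^2\gamma_B/2\pi\tilde g$. It equals the Huang--Meng normal density \cite{HM} and agrees with the estimate of Ref.~\cite{Bertoli}. The reason is simple. Deep in the superfluid phase, with $T\gg un_B$, the thermal normal density is $(MT/2\pi)\ln(T/un_B)$. It depends on $u$ in the same way as the exact $n_c$, so the replacement $u\to u-h$ changes both by the same amount. That this replacement reproduces the Huang--Meng result is an independent check of Sec.~\ref{sec2}.

The growth of the shift is beyond the reach of mean-field theory. That theory gives the dimer chemical potential $2\varepsilon_F$, which corresponds to $\tilde g=8\pi$ at any $E_b$. Even with an inhomogeneous gap it would give only the constant depletion $4/(\pi k_Fl)$.

We finally restore the nonlocal part of the amplitude (\ref{amp}), assuming $r_B\sqrt{MT}\ll1$. The static field then has the interaction $u(q)=g-h-2\pi r_Bq/M$. The other effects of the disorder arise from $\psi'$ and are of relative order $\tilde g$ or $r_B\sqrt{MT}$, up to logarithms. To leading order the disorder therefore only reduces the local coupling:
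\begin{equation}\label{dip}
T_{BKT}-T^0_{BKT}=-\frac{4\gamma}{T^0_{BKT}}\left(\frac{\partial T^0_{BKT}}{\partial g}\right)_{n,\,r_*}.
\end{equation}
This relation holds wherever the clean gas has a BKT transition into a uniform superfluid, whether or not the nonlocal term is small compared with the local one.

Their ratio at the critical momentum $M\sqrt{uT}$ is $\eta=2\pi r_B\sqrt{T/u}$. At first order in $\eta$ the only new ultraviolet divergence is a constant in the exchange self-energy, which is absorbed in $\kappa$. Dimensional analysis then gives the dipolar contribution to $n_c$ in the form $c_d\,\eta\,MT/2\pi$. The number $c_d$ is a universal constant of the clean model, which we have not calculated. Since $\eta\propto u^{-1/2}$, the disorder multiplies this contribution by $1+w/2$. Correspondingly, the bracket in Eq.~(\ref{main}) acquires the term $(2\pi c_d\eta/\tilde g)(1-1/\mathcal D)$.

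In cases (i) and (ii) of Eq.~(\ref{E0}), $\eta$ is exponentially small in $1/\tilde g$. The dipolar interaction then enters only through $E_0$, and Eq.~(\ref{main}) is asymptotically complete. In case (iii) this requires $\eta\ll\tilde g$.

\section{Concluding remarks}\label{sec5}

We have obtained the initial slope of the BKT temperature with respect to disorder on the molecular side of a quasi-2D dipolar Fermi gas, with an error that vanishes in the dilute limit. For 2D dimers the relative suppression grows as $(8/\pi k_Fl)\ln(E_b/\varepsilon_F)$. When the dimers become smaller than the dipolar length it saturates, with the leading behavior $(16/\pi k_Fl)\ln(1/k_Fr_*)$. For 3D dimers it grows as $8l_0/(\sqrt\pi\,a_Mk_Fl)$. In this last case a tighter confinement reduces the effect, opposite to the weak-coupling trend reported in Ref.~\cite{Pinchenkova}.

For weak dipoles we write $T_{BKT}/T^0_{BKT}=1-s/(k_Fl)$. Substitution into Eqs.~(\ref{gt}), (\ref{main}) and (\ref{w}), with $\mathcal D=\ln(\xi/\tilde g)$, gives
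\begin{center}
\begin{tabular}{lcccc}
\hline
 & $\tilde g$ & $\mathcal D$ & $s$ & $w\,k_Fl$\\
\hline
(i) $E_b=10\,\varepsilon_F$ & 4.2 & 4.5 & 5.8 & 35\\
(i) $E_b=100\,\varepsilon_F$ & 2.3 & 5.1 & 13.5 & 71\\
(iii) $l_0=4a$, $\omega_0=10\,\varepsilon_F$ & 0.94 & 6.0 & 36 & 205\\
\hline
\end{tabular}
\end{center}
The first line lies at the edge of the expansion and is only an estimate. It does show the importance of the next-to-leading order, since the leading term with the customary coupling $4\pi/\ln(1/n_Ba_B^2)$ would give $s\approx13$. For the second line, a disorder as weak as $k_Fl=200$ lowers $T_{BKT}$ by about 7 percent. At $k_Fl=20$, the value used in Ref.~\cite{Pinchenkova}, one has $w>1$ in all three lines. Such a disorder is no longer a small perturbation for the dimers.

Our results have three limitations. We have not calculated the terms of order $w^2$. In the region $E_b\sim\varepsilon_F$, which has no small parameter, we have only the general relations of Sec.~\ref{sec2} and no value for the shift. For dysprosium with $k_Fr_*\approx0.1$, the parameter $\eta$ is of order unity on the molecular side, so that Eq.~(\ref{dip}) should be used instead of Eq.~(\ref{main}). It can be tested by comparing the shift produced by a weak short-range disorder with the shift produced in the clean gas by tuning the dimer-dimer interaction.

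\begin{thebibliography}{99}
\bibitem{Anderson} P. W. Anderson, J. Phys. Chem. Solids \textbf{11}, 26 (1959).
\bibitem{AG} A. A. Abrikosov and L. P. Gor'kov, Sov. Phys. JETP \textbf{8}, 1090 (1959).
\bibitem{Matveenko} S. I. Matveenko, V. I. Yudson, B. L. Altshuler, and G. V. Shlyapnikov, Phys. Rev. A \textbf{102}, 053319 (2020).
\bibitem{Pinchenkova} V. Y. Pinchenkova, S. I. Matveenko, V. I. Yudson, and G. V. Shlyapnikov, arXiv:2212.03534.
\bibitem{Iskin} M. Iskin, arXiv:2509.09399; arXiv:2512.11073.
\bibitem{Orso} G. Orso, Phys. Rev. Lett. \textbf{99}, 250402 (2007).
\bibitem{Palestini} F. Palestini and G. C. Strinati, Phys. Rev. B \textbf{88}, 174504 (2013).
\bibitem{Khan} A. Khan and B. Tanatar, arXiv:1611.06854.
\bibitem{HM} K. Huang and H.-F. Meng, Phys. Rev. Lett. \textbf{69}, 644 (1992); H.-F. Meng, Phys. Rev. B \textbf{49}, 1205 (1994).
\bibitem{GPS} S. Giorgini, L. Pitaevskii, and S. Stringari, Phys. Rev. B \textbf{49}, 12938 (1994).
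\bibitem{Muller} C. A. M\"uller, arXiv:2602.21380.
\bibitem{Carleo} G. Carleo, G. Bo\'eris, M. Holzmann, and L. Sanchez-Palencia, Phys. Rev. Lett. \textbf{111}, 050406 (2013).
\bibitem{Bertoli} G. Bertoli, V. P. Michal, B. L. Altshuler, and G. V. Shlyapnikov, Phys. Rev. Lett. \textbf{121}, 030403 (2018).
\bibitem{NK} D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. \textbf{39}, 1201 (1977).
\bibitem{LV} A. V. Lopatin and V. M. Vinokur, Phys. Rev. Lett. \textbf{88}, 235503 (2002).
\bibitem{Zobay} O. Zobay, Phys. Rev. A \textbf{73}, 023616 (2006).
\bibitem{Baym} G. Baym, J.-P. Blaizot, M. Holzmann, F. Lalo\"e, and D. Vautherin, Phys. Rev. Lett. \textbf{83}, 1703 (1999).
\bibitem{AMT} P. Arnold, G. Moore, and B. Tom\'a\v{s}ik, Phys. Rev. A \textbf{65}, 013606 (2001).
\bibitem{PRS} N. Prokof'ev, O. Ruebenacker, and B. Svistunov, Phys. Rev. Lett. \textbf{87}, 270402 (2001).
\bibitem{Harris} A. B. Harris, J. Phys. C \textbf{7}, 1671 (1974).
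\bibitem{Konig} E. J. K\"onig \emph{et al.}, Phys. Rev. B \textbf{92}, 214503 (2015).
\bibitem{Thorpe} M. F. Thorpe and D. Beeman, Phys. Rev. B \textbf{14}, 188 (1976).
\bibitem{Koshida} S. Koshida and Y. Kato, arXiv:1605.03686.
\bibitem{CE} H. Cohn and N. Elkies, Ann. of Math. \textbf{157}, 689 (2003).
\bibitem{PBS} D. S. Petrov, M. A. Baranov, and G. V. Shlyapnikov, Phys. Rev. A \textbf{67}, 031601(R) (2003).
\bibitem{PS} D. S. Petrov and G. V. Shlyapnikov, Phys. Rev. A \textbf{64}, 012706 (2001).
\bibitem{PSS} D. S. Petrov, C. Salomon, and G. V. Shlyapnikov, Phys. Rev. Lett. \textbf{93}, 090404 (2004).
\end{thebibliography}

\end{document}
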